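# Cremona contractibility and negative Kodaira dimension: true for seven components, false for eight lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calabri and Ciliberto asked whether every reduced plane curve of negative log Kodaira dimension can be contracted to points by a Cremona transformation. We show that the answer is no: the MacLane arrangement of eight lines is a counterexample. The answer is yes for all curves with at most seven components, and up to Cremona equivalence the MacLane arrangement is the only counterexample with eight.

## 1. Introduction

We work over $\mathbb C$. A reduced curve $C\subset\mathbb P^2$ is *contractible* if some Cremona transformation contracts every component of $C$ to a point. Let $S\to\mathbb P^2$ be a sequence of blow-ups such that the strict transform $\tilde C$ is smooth, and put $\kappa(C)=\kappa(S,K_S+\tilde C)$. Contractible curves have $\kappa(C)=-\infty$.

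**Problem** (Calabri–Ciliberto; see [CC1, §1] and [CC2, Problem 1]). Is every reduced plane curve with $\kappa(C)=-\infty$ contractible?

### Known results

* For irreducible curves the answer is yes. This goes back to Castelnuovo and Enriques (1900) and Ferretti, and was sharpened by Mohan Kumar and Murthy [MKM]. Castelnuovo and Enriques also asserted a criterion for reducible curves. That criterion is false, and the Problem is its proposed correction. See [CC1] for the history.
* Iitaka [Ii] proved that the answer is yes for two components. To our knowledge, the case of three components was open.
* For at most four components, Kojima and Takahashi [KT] characterized $\kappa=-\infty$ by the vanishing of the sixth log plurigenus.
* Calabri and Ciliberto proved that the answer is yes for unions of at least twelve lines [CC1]. They also proved contractibility of connected reduced divisors $D$ on rational surfaces with $\kappa(K+D)=-\infty$ [CC2]. They singled out log del Pezzo surfaces of rank one as an unresolved case.
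* Mella [Me] showed that the analogous criterion fails for rational surfaces in $\mathbb P^3$.

### New results

Call two reduced plane curves *Cremona equivalent* if some Cremona transformation maps the components of one birationally onto the components of the other.

**Theorem A.** *The MacLane arrangement of eight lines*
$$C_{\mathrm{ML}}:\quad (x^2+xy+y^2)(x^3-z^3)(y^3-z^3)=0$$
*has $\kappa=-\infty$ and is not contractible.*

**Theorem B.** *A reduced plane curve $C$ with at most eight irreducible components is contractible if and only if $\kappa(C)=-\infty$ and $C$ is not Cremona equivalent to $C_{\mathrm{ML}}$. In particular, a curve with at most seven components is contractible if and only if $\kappa(C)=-\infty$.*

**Theorem C.** *For every $n\ge8$ there is a non-contractible reduced plane curve with $\kappa=-\infty$ and exactly $n$ components. For $n=9$ there is one whose proper subcurves are all contractible.*

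Thus from nine components on, the MacLane arrangement is no longer the only obstruction. The introduction of [CC1] mentions an unpublished case analysis, including unions of at most eight lines, in which no counterexample was found. Theorem A shows that there is one in that range.

### Method

Our proof of contractibility resembles the way Palka and Koras [PK], following Koras and Russell, treat surfaces of negative Kodaira dimension with quotient singularities. One passes to an almost minimal model while keeping track of the exceptional curves. Riemann–Roch then gives anticanonical-type systems in which these curves are forced to be fixed, and whose moving part is a ruling (compare [PK, Lemma 3.2(ii) and Proposition 6.3, step (3)]). Here the components of $C$ play the role of the exceptional curves. This proves contractibility for at most eight components, except on one surface.

On that surface we use the Noether–Fano untwisting method of Segre, Manin and Iskovskikh (see [Is]). Since every exceptional curve of its minimal resolution is a component of $C$, only a single blow-up of the resolution has to be examined.

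The singular surfaces that occur, and the use of rulings of low degree on the exceptional divisor, are familiar from the classification of del Pezzo surfaces of rank one [PP]. We do not use that classification.

## 2. Configurations

A *model* is a normal projective surface whose function field is identified with a fixed field $\mathbb K\cong\mathbb C(x,y)$. We identify an irreducible curve on a model with its valuation of $\mathbb K$, and hence with its strict transforms. A *configuration* is a finite set $V$ of such valuations.

For a model $X$, let $V_X$ be the reduced sum of the members of $V$ that are curves on $X$. Each other member has a point of $X$ as its centre. We call $X$ *$V$-free* if $V_X=0$. We call $V$ *contractible* if some model isomorphic to $\mathbb P^2$ is $V$-free.

Put $\kappa(V)=\kappa(S,K_S+V_S)$, where $S$ is a smooth model on which the members of $V$ are disjoint smooth curves. A further blow-up does not change this number, so it is independent of $S$. For the set of components of a plane curve, these notions agree with those of §1.

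**Lemma 2.1.** *Every configuration is the set of components of a curve on some model isomorphic to $\mathbb P^2$.*

*Proof.* On a smooth model, let $h(v)$ be the number of successive blow-ups of centres needed to make $v$ a curve. Choose a plane model minimizing $\sum_{v\in V}h(v)$, and suppose some member has a point $p$ as its centre. Blow up $p$ and two general points $q_1,q_2$. The sum drops. The strict transforms of the sides of the triangle $pq_1q_2$ are not in $V$, and they contain no point which is the centre of a member of $V$. Contracting them gives a plane model with a smaller sum, a contradiction. ∎

**Lemma 2.2.** *If some $V$-free model $X$ has $-K_X$ ample, then $\kappa(V)=-\infty$.*

*Proof.* Take a resolution $\pi:S\to X$ on which the members of $V$ are disjoint smooth curves. The nef divisor $-\pi^*K_X$ has intersection number $-K_X^2<0$ with $K_S+V_S$. ∎

We write $[b_1,\dots,b_k]$ for a chain of smooth rational curves with self-intersections $-b_1,\dots,-b_k$, and $A_k$ for $[2,\dots,2]$ of length $k$. Disjoint chains with all $b_i\ge2$ can be contracted to quotient singularities of a projective $\mathbb Q$-factorial surface.

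For projective surfaces with quotient singularities we use two standard facts [KM, Fu].

* If $-K$ is ample, the cone of curves is spanned by finitely many irreducible curves.
* If $\kappa(K)=-\infty$, the minimal model program ends either with a $\mathbb P^1$-fibration or with a surface of Picard rank one on which $-K$ is ample.

## 3. Two configurations

**Definition.** A *special model* for $V$ is a smooth model $S$ on which all members of $V$ are curves, such that $D=V_S$ has one of the following forms, and such that the contraction $\pi:S\to X$ of $D$ has $-K_X$ ample.

* **Type I:** $\rho(S)=9$, and $D$ is a disjoint union of four chains $A_2$.
* **Type II:** $\rho(S)=10$, and $D$ is a disjoint union of two chains $A_4$ and a $(-3)$-curve $T$.

In both types $\rho(X)=1$, and $\kappa(V)=-\infty$ by Lemma 2.2. Write $\pi^*K_X=K_S+B$. In type I we have $K_S^2=1$, $B=0$ and $K_X^2=1$. In type II we have $K_S^2=0$, $B=\frac13T$ and $K_X^2=\frac13$.

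**Example 3.1 (type I).** Let $\omega$ be a primitive cube root of unity. The Hesse pencil, spanned by $u^3+v^3+w^3$ and $uvw$, has nine base points and contains four triangles. Their sides are the coordinate lines and the lines $u+\omega^iv+\omega^jw=0$. Each side contains three base points, and each base point lies on exactly one side of each triangle.

Delete the four sides through the base point $(0:1:-1)$. The remaining eight are
$$vw\,\bigl(u^3+(v+\omega w)^3\bigr)\bigl(u^3+(v+\omega^2w)^3\bigr)=0 .$$
In the coordinates $x=\omega v+\omega^2w$, $y=\omega^2v+\omega w$, $z=-u$ we have $x^2+xy+y^2=3vw$, and this curve is $C_{\mathrm{ML}}$.

Let $S$ be the blow-up of the other eight base points. The eight lines become $(-2)$-curves. Sides of different triangles meet only at base points, so these curves form four disjoint chains $A_2$. A smooth cubic of the pencil gives a nonzero effective anticanonical divisor on the rank one surface $X$, so $-K_X$ is ample. Thus $S$ is a special model for $C_{\mathrm{ML}}$.

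**Example 3.2 (type II).** The ten lines on the smooth quintic del Pezzo surface form the Petersen graph. Label them $R_i,R_i'$, with $i\in\mathbb Z/5$, so that the incident pairs are
$$(R_i,R_{i+1}),\qquad (R'_i,R'_{i+1}),\qquad (R_i,R'_{2i}).$$
The pentagons $\sum R_i$ and $\sum R_i'$ have degree one on every line, so both are anticanonical.

Blowing up the five points $p_i=R_i\cap R'_{2i}$ gives an elliptic surface with a section, of Picard rank $10$ and Euler number $12$, with two fibres of type $I_5$. By the Shioda–Tate formula all other fibres are irreducible. Since $12>5+5$, one of them is singular. Call it $T$.

Let $S_1$ be the blow-up of $p_1,\dots,p_4$ only, with exceptional curves $\ell_1,\dots,\ell_4$. On $S_1$ the curves $R_i,R_i'$ with $i\ne0$ form two disjoint chains $A_4$. The curve $T\in|-K_{S_1}|$ is disjoint from them, has one double point, and satisfies $T^2=1$.

Let $S$ be the blow-up of this double point, with exceptional curve $O$. Then $T$ becomes a $(-3)$-curve and $-K_S\sim T+O$. So $-K_X$ is equivalent to the image of $O$ and is ample. Thus $S$ is a special model for
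$$V_9=\{R_1,\dots,R_4,\ R_1',\dots,R_4',\ T\}.$$

## 4. Non-contractibility

**Theorem 4.1.** *A configuration that has a special model is not contractible.*

We first show how one special model leads to another. Let $S$ be a special model and $p\in S$ a point. Let $S'\to S$ be the blow-up of $p$, with exceptional curve $E$, and let $D'$ be the strict transform of $D$. Let $g:S'\to W$ be the contraction of $D'$. Then $\rho(W)=2$, and the induced morphism $f:W\to X$ contracts the single curve $e=g(E)$.

**Proposition 4.2.** *Suppose $-K_W$ is ample. Then there is a $(-1)$-curve $\Gamma\ne E$ on $S'$ whose contraction $S^+$ is again a special model for $V$. The corresponding surface $X^+$ is obtained from $W$ by contracting $g(\Gamma)$.*

*Proof.* **Step 1: the position of $p$.** The number $K_W^2$ equals $K_{S'}^2$ plus a contribution from each chain of $D'$. A chain $A_k$ contributes $0$, and $[4]$ contributes $1$. A chain $Q$ consisting of one $(-3)$-curve $U$ and some $(-2)$-curves contributes $d(Q-U)/d(Q)$. Here $d$ is the determinant of the negative of the intersection matrix, and $d(0)=1$.

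We have $K_{S'}^2=0$ in type I and $K_{S'}^2=-1$ in type II. Let $G$ be the union of the chains of $D'$ that are not of the form $A_k$. The table lists all positions of $p$.

| Type | Position of $p$ | $G$ | $K_W^2$ | Case |
|---|---|---|---|---|
| I | outside $D$ | $0$ | $0$ | |
| I | smooth point of $D$ | $[3,2]$ | $2/5$ | (a) |
| I | node of $D$ | $[3]+[3]$ | $2/3$ | (b) |
| II | outside $D$ | $[3]$ | $-2/3$ | |
| II | on $T$ | $[4]$ | $0$ | |
| II | smooth point of an $A_4$, on an end curve | $[3]+[3,2,2,2]$ | $-2/9$ | |
| II | smooth point of an $A_4$, on an inner curve | $[3]+[2,3,2,2]$ | $-4/33$ | |
| II | outer node of an $A_4$ | $[3]+[3]+[3,2,2]$ | $2/21$ | (c) |
| II | middle node of an $A_4$ | $[3]+[3,2]+[3,2]$ | $2/15$ | (d) |

Since $K_W^2>0$, we are in one of the cases (a)–(d).

**Step 2: an involution.** Put $K=K_{S'}$. We construct an isometric involution $\iota$ of $\operatorname{Pic}S'$ such that:

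1. $\iota$ fixes $K$ and permutes the classes of the components of $D'$;
2. on $N^1(W)_{\mathbb Q}=(D')^\perp_{\mathbb Q}$, it fixes $K_W$ and acts as $-1$ on the line $K_W^\perp$.

Let $N\subset\operatorname{Pic}S'$ be the lattice spanned by $K$ and the components of $G$, and let $N^*\subset N_{\mathbb Q}$ be its dual. The projection of $K$ orthogonal to the components of $G$ is $g^*K_W$. Hence $N$ is nondegenerate and
$$|N^*/N|=K_W^2\cdot d(G)=2,\ 6,\ 6,\ 10$$
in cases (a), (b), (c), (d) respectively. Define an isometric involution $\sigma$ of $N$ and an element $y\in N^*$ as follows. Basis elements not mentioned, including $K$, are fixed by $\sigma$.

* In case (a), let $\sigma=\mathrm{id}$ and $y=0$.
* In cases (b) and (c), let $\sigma$ exchange the two isolated $(-3)$-curves $U,U'$, and let $y=(U-U')/3$.
* In case (d), let $\sigma$ exchange the two chains $U_1+U_2$ and $U_1'+U_2'$ of type $[3,2]$, and let $y=(2U_1+U_2-2U_1'-U_2')/5$.

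In every case $y$ has integral intersection with the basis of $N$, and $\sigma y=-y$. Its order in $N^*/N$ is $1,3,3,5$ respectively. So $N^*/N\cong\mathbb Z/2\oplus\langle y\rangle$, and $\sigma$ acts as $-1$ on this group. Equivalently, $(1+\sigma)N^*\subset N$.

The orthogonal projection $\mathrm{pr}$ onto $N_{\mathbb Q}$ maps $\operatorname{Pic}S'$ into $N^*$. Therefore
$$j(x)=(1+\sigma)\,\mathrm{pr}(x)-x$$
preserves $\operatorname{Pic}S'$. It is the isometric involution equal to $\sigma$ on $N$ and to $-1$ on $N^\perp$.

The components of $D'-G$ form chains $A_k$ and lie in $N^\perp$. Let $w_0$ be the longest element of the Weyl group generated by the reflections in these components. It acts trivially on their orthogonal complement, and it sends the $i$-th curve of a chain $A_k$ to minus the $(k+1-i)$-th. It commutes with $j$, so $\iota=jw_0$ is an involution satisfying (1).

By (1), $\iota$ fixes $g^*K_W$. A class orthogonal to $g^*K_W$ and to all components of $D'$ lies in $N^\perp$ and is fixed by $w_0$. This proves (2).

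**Step 3: the second extremal ray.** Let $A$ be any $(-1)$-curve on $S'$. We claim that $\iota A$ is effective. Indeed, $(\iota A)^2=K\cdot\iota A=-1$, so $\chi(\iota A)=1$. The nef class $H=-g^*K_W$ is $\iota$-invariant, and
$$H\cdot(K-\iota A)=-K_W^2-H\cdot A<0 .$$
So $h^2(\iota A)=0$, which proves the claim.

The cone of curves of $W$ is spanned by $e$ and one other irreducible curve $\gamma$, and $-K_W$ lies in its interior. The class $\iota e=g_*\iota E$ is effective and has square $e^2<0$. By (2), $e$ and $\iota e$ lie on opposite sides of the line spanned by $K_W$. So $\iota e$ lies in the cone spanned by $-K_W$ and $\gamma$. If $\gamma^2\ge0$, that cone would consist of nef classes. Hence $\gamma^2<0$.

Let $\Gamma\subset S'$ be the strict transform of $\gamma$. Then $\Gamma^2<0$. Since $g^*K_W-K$ is effective and supported on $D'$, we also have $K\cdot\Gamma\le K_W\cdot\gamma<0$. So $\Gamma$ is a $(-1)$-curve, and $\iota\Gamma$ is effective too.

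It follows that $\iota$ preserves the cone of curves of $W$ and exchanges its two rays. Each ray has negative square, so it contains only one irreducible curve. Thus
$$\iota E\sim\alpha\Gamma+\Delta_1,\qquad \iota\Gamma\sim\beta E+\Delta_2,$$
where $\alpha,\beta$ are positive integers and $\Delta_1,\Delta_2$ are effective and supported on $D'$. Applying $\iota$ to the first relation gives
$$E\sim\alpha\beta E+\alpha\Delta_2+\iota\Delta_1 .$$
Intersecting with an ample divisor gives $\alpha=\beta=1$ and $\Delta_1=\Delta_2=0$. Hence $\Gamma\sim\iota E$.

**Step 4: the new model.** Let $S'\to S^+$ contract $\Gamma$, and let $D^+$ be the image of $D'$. Then $D^+=V_{S^+}$ and $\rho(S^+)=\rho(S)$. For every component $U$ of $D'$ we have $\Gamma\cdot\iota U=E\cdot U\le1$. So the components of $D^+$ are smooth rational curves, and they have the same intersection matrix as those of $D$, up to the permutation $\iota$.

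Let $X^+$ be the contraction of $D^+$. The morphism $S'\to X^+$ factors through $W$, and $W\to X^+$ contracts exactly $\gamma$. Finally, $-K_{X^+}$ is the push-forward of an ample divisor to a surface of rank one, so it is ample. ∎

*Proof of Theorem 4.1.* Suppose $P\cong\mathbb P^2$ is a $V$-free model. For a special model $S$, let $\mathcal M$ be the strict transform on $S$ of the net of lines of $P$. Let $M$ be its class and put $M_X=\pi_*M$. Define $\mu>0$ by $M_X\equiv-\mu K_X$.

Since $\mu K_X^2=-(K_S+B)\cdot M$, the number $\mu$ is an integer in both types. Choose the special model $S$ with the smallest $\mu$.

**A point of large multiplicity.** Write $\pi^*M_X=M+\sum c_RR$, where $R$ runs over the components of $D$ and $c_R\ge0$. Put
$$\Theta=\mathcal M+\sum c_RR+\mu B\ \equiv\ -\mu K_S .$$
The multiplicity of $\mathcal M$ at a point means the least multiplicity of a member there. We claim that $\operatorname{mult}_p\Theta>\mu$ for some $p\in S$.

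Suppose not. Let $Z\to S$ be a sequence of blow-ups resolving the base points of $\mathcal M$, and let $L$ be the pull-back to $Z$ of a line of $P$. Multiplicities of strict transforms do not increase under blow-up, so $\Theta$ has multiplicity $\theta_i\le\mu$ at each centre. If $\Theta_Z$ is its strict transform and $\mathcal E_i$ are the total exceptional divisors, then
$$\mu K_Z+\Theta_Z\equiv\sum_i(\mu-\theta_i)\,\mathcal E_i$$
is numerically equivalent to an effective divisor. Since $P$ is $V$-free, $L$ has degree zero on every member of $V$. Hence $L\cdot\Theta_Z=L^2=1$. Intersecting with the nef class $L$ gives $1-3\mu\ge0$, which is false. This proves the claim.

**Ampleness of $-K_W$.** Form $f:W\to X$ from such a point $p$. Let $M_W$ be the class of the strict transform of the net on $W$. It is nef, because the net has no fixed component. We have
$$K_W=f^*K_X+ae,\qquad M_W=f^*M_X-me,$$
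where
$$a=1-\operatorname{mult}_pB>0,\qquad m=\operatorname{mult}_p\Theta-\mu\operatorname{mult}_pB>\mu a .$$
Therefore
$$-mK_W\equiv a\,M_W+(m-\mu a)(-f^*K_X).$$
The right side is nef and big, and it is positive on every curve other than $e$. Also $-K_W\cdot e=-ae^2>0$. By the Nakai–Moishezon criterion, $-K_W$ is ample.

**The contradiction.** Proposition 4.2 gives a special model $S^+$ and a morphism $f^+:W\to X^+$ that does not contract $e$. Let $\mu^+$ be the number attached to $S^+$. Pushing forward the relation $M_W+\mu K_W\equiv-(m-\mu a)e$ by $f^+$ gives
$$(\mu-\mu^+)(-K_{X^+})\equiv(m-\mu a)\,f^+_*e .$$
The right side is nonzero and effective. So $\mu^+<\mu$, contrary to the choice of $S$. ∎

**Proof of Theorem A.** Combine Example 3.1, Lemma 2.2 and Theorem 4.1. ∎

## 5. Two criteria for contractibility

In this section all members of $V$ are assumed to be rational curves. The first lemma uses classical de Jonquières reductions. Related statements appear in [CC2, §2].

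**Lemma 5.1.** *Suppose a smooth model $S$ contains a smooth rational curve $M$ with $M^2\ge0$ and $(K_S+V_S)\cdot M\le0$. Then $V$ is contractible.*

*Proof.* Put $n=M^2$. Since $S$ is rational, $|M|$ is base point free. Replace $M$ by a general member. Then $M$ is not in $V$, contains no point which is the centre of a member of $V$, and meets $V_S$ transversally in at most $n+2$ points.

Blow up $n$ distinct points of $M$, taking as many as possible from $M\cap V_S$. The new exceptional curves are not in $V$. So we may assume $M^2=0$ and $V_S\cdot M\le2$.

Now $|M|$ defines a $\mathbb P^1$-fibration $t:S\to\mathbb P^1$. Call a member of $V$ *vertical* if its valuation is nontrivial on $\mathbb C(t)$, and *horizontal* otherwise. The horizontal members are curves on $S$, of total degree at most two over $\mathbb P^1$.

*Case 1: all members are vertical.* Pass to a Hirzebruch surface $\mathbb F_k$ with the same fibration. Only finitely many fibres belong to $V$. An elementary transformation at a general point of such a fibre replaces it by a curve not in $V$. So we may assume that $\mathbb F_k$ is $V$-free. Further elementary transformations at general points lead to a $V$-free $\mathbb F_1$, and hence to a $V$-free plane.

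*Case 2: the horizontal members are one or two sections.* Write $\mathbb K=\mathbb C(t,z)$, where the sections are among $z=0$ and $z=\infty$. For each vertical $v\in V$, the restriction of $v$ to $\mathbb C(t)$ is a positive multiple of the order of vanishing at some point $t_v\in\mathbb P^1$.

Choose a nonzero $\varphi\in\mathbb C(t)$ vanishing to high order at every $t_v$, and put $s=z\varphi(t)$. Then $v(s)\neq0$ for all $v\in V$, and $\mathbb K=\mathbb C(s,t)$. So Case 1 applies to the fibration given by $s$.

*Case 3: the only horizontal member is a curve $H$ of degree two.* Pass to a Hirzebruch surface, with fibre class $F$. An elementary transformation at a singular point of $H$ lowers its arithmetic genus, so we may assume $H$ is smooth. Since $H$ is rational, adjunction gives $H\equiv-K-F$ and $H^2=4$. By the Hurwitz formula, exactly two fibres are tangent to $H$.

Suppose another fibre belongs to $V$. Fix one of the two branches of $H$ crossing it, and perform elementary transformations repeatedly at the point where this branch meets the current fibre. The curve $H$ stays smooth. The successive fibres are the exceptional curves of successive blow-ups along the branch, so they are distinct valuations, and one of them is not in $V$. Thus we may assume that no fibre other than the two tangent ones belongs to $V$.

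At each of the two tangency points, blow up twice along $H$. Each tangent fibre becomes a chain $[2,1,2]$, and $H$ meets only its middle curve, once and transversally. Now $H^2=0$. For the fibration defined by $|H|$, the only possible horizontal members of $V$ are the two middle curves, and these are sections. So Case 1 or Case 2 applies. ∎

In particular, $V$ is contractible as soon as some smooth model is $V$-free. So our notion of contractibility agrees with that of [CC2], and Theorem A also answers Problem 1 there.

**Lemma 5.2.** *Let $S$ be a smooth model with $K_S\cdot R\ge0$ for every component $R$ of $V_S$. Suppose $h^0(-K_S-Z)\ge2$ for some nonzero effective divisor $Z$. Then $V$ is contractible.*

*Proof.* Let $M$ be a non-fixed irreducible component of a general member of $|-K_S-Z|$. By Bertini's theorem $M$ moves, so it is nef and is not in $V$. Write $-K_S\sim M+Z'$, with $Z'$ effective and nonzero.

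Since $S$ is rational,
$$p_a(M)\le h^0(K_S+M)=h^0(-Z')=0 .$$
So $M$ is smooth and rational, and $M\cdot Z'=2$ by adjunction.

If a component $R$ of $V_S$ meets $M$, then $R\cdot Z'=-K_S\cdot R-M\cdot R<0$, so $R$ is a component of $Z'$. As $M$ is nef,
$$V_S\cdot M\le Z'\cdot M=2\le-K_S\cdot M .$$
Lemma 5.1 applies. ∎

## 6. Proof of Theorem B

The conditions are necessary by Lemma 2.2 and Theorem A. For the converse, let $V$ be a non-contractible configuration with $\kappa(V)=-\infty$ and $|V|\le8$. We show that an automorphism of $\mathbb K$ carries $V$ to the configuration of $C_{\mathrm{ML}}$.

**Step 1: reduction to rank one.** Take a smooth model $S_0$ on which the members of $V$ are disjoint smooth curves. They are rational, because $h^0(K_{S_0}+V_{S_0})=0$. After blowing up general points on them, we may assume that their self-intersections are at most $-2$.

Contract them to get a surface $Y_0$ with quotient singularities. The pull-back of $K_{Y_0}$ is at most $K_{S_0}+V_{S_0}$, so $\kappa(K_{Y_0})=-\infty$. Run the minimal model program from $Y_0$. We claim that every surface $Y$ that occurs has the following property.

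> $(*)$ $Y$ is $V$-free, and every exceptional curve of its minimal resolution belongs to $V$.

This holds for $Y_0$. Suppose it holds for $Y$, and let $Y\to Y'$ contract a curve $\gamma$ with $\gamma^2<0$ and $K_Y\cdot\gamma<0$. The strict transform $\Gamma$ of $\gamma$ on the minimal resolution $\tilde Y$ satisfies $\Gamma^2<0$ and $K_{\tilde Y}\cdot\Gamma\le K_Y\cdot\gamma<0$. So it is a $(-1)$-curve. The minimal resolution of $Y'$ is obtained from $\tilde Y$ by successively contracting $(-1)$-curves over $Y'$, and we may start with $\Gamma$. Hence $(*)$ holds for $Y'$.

If the program ended with a $\mathbb P^1$-fibration, Lemma 5.1 would apply to a general fibre on the minimal resolution. So it ends with a surface $X$ with $\rho(X)=1$ and $-K_X$ ample.

Let $\pi:S\to X$ be the minimal resolution. By $(*)$ its reduced exceptional divisor is $D=V_S$. Let $r\le8$ be the number of components of $D$. We have $r\ge1$, since otherwise $X\cong\mathbb P^2$.

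**Step 2: Riemann–Roch.** We have $\rho(S)=r+1$ and $K_S^2=9-r$. Hence
$$h^0(-K_S)\ge10-r\ge2 .$$
Every component $R$ of $D$ has $K_S\cdot R\ge0$. If $K_S\cdot R>0$ for some $R$, then $R$ is a fixed component of $|-K_S|$, and Lemma 5.2 applies with $Z=R$. So $D$ consists of $(-2)$-curves.

For any component $R$ of $D$, the restriction of $-K_S$ to $R$ is then trivial, so $h^0(-K_S-R)\ge9-r$. By Lemma 5.2 we must have $r=8$. Thus $V$ is exactly the set of components of $D$, and $X$ is a del Pezzo surface of degree one with Du Val singularities.

**Step 3: only $A_1$ and $A_2$ occur.** Let $\Delta$ be a connected component of $D$. Take a member of $|-K_S|$ through a point of $\Delta$. It has degree zero on each component of $\Delta$, so it contains $\Delta$. Since $-K_X$ is an ample Cartier divisor of degree one, this member has the form $A+Z$, where $A$ is irreducible, $K_S\cdot A=-1$, and $Z\ge\Delta$ is supported on $D$.

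For every component $R$ of $D$ we have $Z\cdot R=-A\cdot R\le0$. Hence $A^2=1-A\cdot Z=1+Z^2$. Adjunction gives $A^2\ge-1$. Also $Z^2\le-2$, because the lattice spanned by the components of $D$ is even and negative definite. So $A$ is a $(-1)$-curve and $Z^2=-2$.

Thus $Z$ is a root. Its support is therefore connected and equal to $\Delta$, and the inequalities $Z\cdot R\le0$ show that it is the highest root. So $A$ meets no other connected component of $D$, and it meets $\Delta$ as the extra vertex of the extended Dynkin diagram.

If $\Delta=R_1+\dots+R_n$ is of type $A_n$ with $n\ge3$, put
$$F=R_1+2A+R_n .$$
If $\Delta$ is of type $D_n$ or $E_n$, let $A=Q_0,Q_1,\dots,Q_k$ be the path in the extended diagram from $A$ to the nearest branching vertex. Let $U,U'$ be two neighbours of $Q_k$ outside this path, and put
$$F=2(Q_0+\dots+Q_k)+U+U' .$$

In each case $F$ contracts to a smooth rational curve of self-intersection zero, so it is a fibre of a $\mathbb P^1$-fibration. From the diagrams, $F\cdot D=2$ for $A_n$, $D_4$, $D_5$ and $E_6$, and $F\cdot D=1$ for $D_n$ with $n\ge6$, $E_7$ and $E_8$. Lemma 5.1 then applies to a general fibre, a contradiction.

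So $D$ consists of $n_1$ chains $A_1$ and $n_2$ chains $A_2$, with $n_1+2n_2=8$.

**Step 4: identification.** The system $|-K_S|$ is a pencil with a single base point, which is not on $D$ (see [Do, §8.3]). Blowing it up gives a relatively minimal elliptic surface of Euler number $12$, and the exceptional curve is a section.

By Step 3, the connected components of $D$ lie in distinct fibres, and $D$ consists exactly of the fibre components that miss this section. A singular fibre with $k$ components has Euler number at least $k$, with equality only for type $I_k$. Hence
$$12\ge2n_1+3n_2=16-n_2 .$$
So $n_2=4$ and $n_1=0$, and the singular fibres are exactly four fibres of type $I_3$.

By Beauville's classification [Be], a relatively minimal elliptic surface over $\mathbb P^1$ with a section, whose singular fibres are four fibres of type $I_3$, is isomorphic to the surface of the Hesse pencil. Translations act transitively on its sections. So we may assume that our section is the exceptional curve over $(0:1:-1)$. Then $(S,D)$ is isomorphic to the pair of Example 3.1, and this isomorphism gives the required Cremona equivalence. ∎

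## 7. Proof of Theorem C

Let $n\ge8$. Add to the configuration of Example 3.1 the exceptional curves of the blow-ups of $n-8$ distinct smooth points of $X$. The resulting configuration contains a non-contractible one, so it is not contractible. It has $\kappa=-\infty$ by Lemma 2.2, and it is realized by a plane curve by Lemma 2.1.

The configuration $V_9$ of Example 3.2 is also realized by a plane curve. It has $\kappa=-\infty$, and it is not contractible by Theorem 4.1. It remains to show that $V=V_9\setminus\{U\}$ is contractible for every $U\in V_9$. We work on the surface $S_1$ of Example 3.2.

If $U=T$, then $F=R_1+2R_0+R_4$ is a fibre of a $\mathbb P^1$-fibration with $F\cdot V_{S_1}=2$, and Lemma 5.1 applies.

Otherwise $U$ is one of the eight $(-2)$-curves. Choose a chain of type $[1,2,\dots,2]$ as follows.

* If $U$ is an end curve of its chain $A_4$, take the other four sides of its pentagon. For $U=R_4$, for example, take $R_0,R_1,R_2,R_3$.
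* If $U$ is an inner curve, the curve $\ell_i$ meeting $U$ also meets an end curve of the other chain $A_4$. Take $\ell_i$ followed by that whole chain. For $U=R_2$, for example, take $\ell_2,R_4',R_3',R_2',R_1'$.

The only member of $V$ that meets the chosen chain without belonging to it is $T$, and $T$ meets it once, on the $(-1)$-curve. Contract the chain to a smooth point. Then $T$ has self-intersection $5$ or $6$, still has a single double point, and is disjoint from the other members of $V$ that remain curves.

Blow up the double point. On the resulting model $\hat S$, the curve $T$ is smooth and rational, with $T^2\ge1$ and $(K_{\hat S}+V_{\hat S})\cdot T=-2$. Lemma 5.1 applies with $M=T$. ∎
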